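# Genus one knots whose top knot Floer homology has rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin and Sivek classified the genus one knots $K\subset S^3$ with $\dim\widehat{HFK}(K,1)=2$. We classify those with $\dim\widehat{HFK}(K,1)=3$: up to mirroring there are exactly nine. It follows that knot Floer homology detects $7_2$, the pretzel knot $P(-3,5,5)$ and two further twisted Whitehead doubles of the trefoil, and that it detects $8_1$ up to mirroring. HOMFLY homology detects $7_2$ and $8_1$.

## 1. Introduction

Floer homology has rational coefficients unless stated otherwise. For a genus one knot $K\subset S^3$, write
$$r(K)=\dim\widehat{HFK}(K,1),\qquad \Delta_K(t)=Dt+(1-2D)+Dt^{-1}.$$

**Previous results.** Ghiggini [Gh] proved that $r(K)=1$ only for the trefoils and the figure eight. Baldwin and Sivek [BS] proved that $r(K)=2$ exactly for $5_2$, $15n_{43522}$, $\mathrm{Wh}^\pm(T_{2,3},2)$, the pretzel knots $P(-3,3,2k+1)$, and their mirrors. Their work has been extended in rank two, to Seifert surface complements in any genus [LY] and to genus one links [CM].

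To my knowledge, no classification was known for any $r\ge3$. The knots known to be detected by $\widehat{HFK}$ were the unknot, $3_1$, $4_1$, $5_1$, $5_2$, $\mathrm{Wh}^+(T_{2,3},2)$ and their mirrors [OS1, Gh, FRW, BS].

**Theorem A.** *A genus one knot $K\subset S^3$ has $r(K)=3$ if and only if $K$ or its mirror is one of the following nine knots. They are distinct up to mirroring.*

| knot | $D$ | Maslov gradings of $\widehat{HFK}(K,1)$, up to mirroring |
|---|---|---|
| $7_2$ | $3$ | $0,0,0$ |
| $\mathrm{Wh}^-(T_{2,3},3)$ | $3$ | $0,0,2$ |
| $J$ | $3$ | not all equal |
| $8_1$ | $-3$ | $1,1,1$ |
| $\mathrm{Wh}^+(T_{2,3},3)$ | $-3$ | $-1,-1,1$ |
| $P(-3,5,5)$ | $-1$ | $1,1,2$ |
| $\mathrm{Wh}^+(T_{2,3},1)$ | $-1$ | $-1,-1,0$ |
| $\mathrm{Wh}^-(T_{2,3},1)$ | $1$ | $0,0,1$ |
| $W$ | $1$ | not computed |

Here $\mathrm{Wh}^\pm(C,p)$ is the $p$-twisted Whitehead double of $C$ with a positive or negative clasp. Mirroring replaces a grading $i$ by $2-i$. The knots $J$ and $W$ are defined as follows.

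**The knot $J$.** Take a once-punctured torus with fundamental group $\langle x,y\rangle$ and boundary $[x,y]=xyx^{-1}y^{-1}$. Let $h$ be the quarter turn, that is, the boundary-fixing diffeomorphism with $h(x)=y^{-1}$ and $h(y)=yxy^{-1}$. In the open book $Z$ with monodromy $h$, let $c$ be the simple closed curve $yx^2$ on a page. For exactly one sign, $\pm3$-surgery on $c$ relative to the page framing gives $S^3$ (Lemma 3.2). The knot $J$ is the image of the binding.

**The knot $W$.** Put the unknot $U$ in two-bridge position, so that the slopes $1/0$ and $0/1$ on the four-punctured bridge sphere bound disks missing $U$ on its two sides. Let $R$ be the curve of slope $3/2$ on this sphere. The two surgeries $\pm1$ on $U$ turn $R$ into knots $W_\pm\subset S^3$. We show that one of them is $P(-3,5,5)$ or its mirror. The knot $W$ is the other one.

**Corollary B.** *Bigraded knot Floer homology detects each of $7_2$, $P(-3,5,5)$, $\mathrm{Wh}^+(T_{2,3},1)$ and $\mathrm{Wh}^+(T_{2,3},3)$. It detects $8_1$ up to mirroring.*

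**Corollary C.** *Reduced HOMFLY homology detects $7_2$ and $8_1$. So does reduced Khovanov homology together with the degree of the Alexander polynomial.*

**Method.** From [BS] we take two ideas: cutting the Seifert surface complement along product annuli supplied by Juhász's polytope theorem, and applying the cyclic surgery theorem.

In rank three, Juhász's bound no longer supplies an annulus, because the polytope may be a triangle. A symmetry of the torsion excludes this for the Seifert surface complement itself (§4). After cutting along one annulus, however, triangles do occur. We handle them by showing that the core of the annulus has an L-space surgery and computing its Alexander polynomial (§5). In the presence of a product disk, we replace the braid analysis of [BS] by a homological argument valid in every rank $r\ge3$ (§3).

## 2. Background

### 2.1. Floer homology

We regard sutures as curves dividing the boundary into $R_+$ and $R_-$. A product annulus is *essential* if it is incompressible and not parallel to a neighborhood of a suture. Submanifolds of $S^3$ with connected boundary are irreducible and have $H_2=0$. The symbol $\doteq$ means equality up to a unit of the group ring.

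**(F1)** [J1, J2, J4, FJR] The sutured complement $M$ of a genus one Seifert surface for $K$ has $SFH(M)\cong\widehat{HFK}(K,1)$. If $E$ has torus boundary and two sutures, then $SFH(E)$ is $\widehat{HFK}$ of the core of the filling along the sutures. For a solid torus whose two sutures each wind $p$ times, the integral group is $\mathbb Z^p$. For the exterior of $C\subset S^3$ with sutures of slope $p/q$, the graded Euler characteristic is $\doteq\Delta_C(t)(t^p-1)/(t-1)$.

**(F2)** [J1, J2, J4; see also BS, §2] An irreducible balanced sutured manifold is taut if and only if $SFH\ne0$. It is a product if and only if $\dim SFH=1$. Decomposing along a product disk preserves $SFH$. So does decomposing along a product annulus with a boundary curve nonzero in $H_1(R_\pm)$, provided $H_2=0$.

**(F3)** Suppose $E\subset S^3$ is a balanced sutured manifold with connected genus two boundary, $\dim SFH(E)=3$, and $E$ has no essential product annulus. Then $SFH(E)$ is supported in three non-collinear points of the affine space $\mathrm{Spin}^c(E)$ over $H_1(E)\cong\mathbb Z^2$.

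Indeed, $E$ is horizontally prime because the rank is less than four [J3, Cor. 2.2]. So its polytope is two-dimensional [J4, Thm. 3]. Every vertex has positive rank, since it arises from a taut decomposition [J4].

**(F4)** [N1, N2] Let $\kappa$ be a knot in a rational homology sphere $Y$ whose exterior $E$ is irreducible with $H_1(E)=\mathbb Z$. Let $g$ be the least genus of a surface with connected boundary generating $H_2(E,\partial E)$. Then the extreme $H_1(E)$-gradings of $\widehat{HFK}(Y,\kappa)$ differ by $2g-1+|H_1(Y)|$. If $Y$ is an integral homology sphere, the dimensions are symmetric in the Alexander grading, and $\kappa$ is fibered if and only if the top dimension is one.

**(F5)** [OS4, OS7] Suppose $\pm f$-surgery on a genus $g$ knot $a\subset S^3$ is an L-space, where $f>0$ is rational. Then $f\ge2g-1$, the polynomial $\Delta_a$ has breadth $2g$, and its nonzero coefficients are alternately $1$ and $-1$.

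For an integer $f>0$, group the terms of a Laurent polynomial by their exponents modulo $f$. Call the $f$ resulting sums its *blocks*.

**Lemma 2.1.** *In (F5), suppose $f$ is an integer, and put $T=t^f$ and $\Theta=\Delta_a(t)(T-1)/(t-1)$. Then every block of $\Theta$ is a unit, except that when $f=2g-1$ exactly one block is $\doteq1-T+T^2$.*

*Proof.* Normalize $\Delta_a$ to be a polynomial with constant term $1$. Then $\Delta_a/(1-t)=\sum_{i\in\mathcal S}t^i$, where $\mathcal S$ contains $0$ and all $i\ge2g$, but not $2g-1$. Multiply by $1-T$ and use $f\ge 2g-1$. ∎

### 2.2. Fox calculus

Let $E\subset S^3$ have connected genus two boundary, and write $\Gamma=H_1(E)\cong\mathbb Z^2$ multiplicatively. A spine of $E$ gives a presentation of $\pi_1E$ with $l+2$ generators and $l$ relators.

For $g,h\in\pi_1E$, let $\omega(g,h)\in\mathbb Z[\Gamma]$ be the determinant whose rows are the abelianized Fox derivatives of the relators, of $g$, and of $h$. Then
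$$(g-1)\,\omega(h,k)+(h-1)\,\omega(k,g)+(k-1)\,\omega(g,h)=0.\tag{1}$$
To see this, take the rows for the relators and for $g,h,k$, and append the column $(0,\dots,0,g-1,h-1,k-1)^{\mathsf T}$. By Fox's fundamental formula this column is a combination of the others, so the determinant vanishes.

Suppose $E$ is a balanced sutured manifold with $R_\pm$ connected. Let $\tau_\pm$ be the value of $\omega$ on a free basis of $\pi_1R_\pm$. This is the torsion of $(E,R_\pm)$. By [FJR] and duality of torsion,
$$\chi(SFH(E))\doteq\tau_-\doteq\overline{\tau_+},\tag{2}$$
where the bar inverts the elements of $\Gamma$. The coefficients of $\tau_\pm$ sum to $\pm|H_1(E,R_\pm)|$.

### 2.3. Notation

Fix a genus one Seifert surface $F$ for $K$, with Seifert matrix $V$, so that $D=\det V$. Let $H=F\times[-1,1]$ and $M=S^3\setminus\operatorname{int}H$, with suture $K$. Then $|H_1(M,R_\pm)|=|D|$. If $r(K)=3$, taking the Euler characteristic gives $|D|\in\{1,3\}$.

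Suppose nonseparating curves $a_\pm\subset R_\pm$ cobound an annulus in $M$. Project them to $F$ and put
$$n=|a_+\cdot a_-|.$$
Then $n\ne0$. Otherwise $a_-=\pm a_+$, and $a_+$ would lie in the kernel of one of the matrices $V\pm V^{\mathsf T}$, whose determinants are odd.

Attach 2-handles to $H$ along $a_+$ and $a_-$, and cap off with a ball. The result is a lens space $L$ with $|H_1(L)|=n$, possibly $S^3$. The capped-off surface $F$ is a Heegaard torus for $L$.

## 3. Knots with a product disk

Suppose $M$ contains a product disk whose two boundary arcs $b_\pm\subset R_\pm$ are essential. We call such a disk *essential*. Let $d$ be its boundary, and let $a_\pm\subset R_\pm$ be the nonseparating curve disjoint from $b_\pm$.

Let $N$ be the union of $H$ with a neighborhood of the disk, so $N$ is $H$ with a 2-handle attached along $d$. Its complement $G$ is $M$ decomposed along the disk. The common boundary of $N$ and $G$ is a torus, on which $a_+$, $a_-$ and the two sutures of $G$ all have the same slope $\sigma$. The Dehn filling $N(\sigma)$ is $L$, and $\dim SFH(G)=r(K)$. We push $K$ slightly into $H$.

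**Proposition 3.1.** *Suppose $r(K)\ge3$ and $M$ contains an essential product disk.*

1. *$N$ is a solid torus. Relative to its core $C\subset S^3$ we have $\sigma=p/n$, with $p\equiv\pm2\pmod n$.*
2. *The triple $(N,K,\sigma)$ is determined by $n$, up to a possibly orientation-reversing homeomorphism.*

*Proof.* Orient the curves so that $[d]=(a_+,a_-)$ in $H_1(\partial H)=H_1(F)\oplus H_1(F)$. Since $H_1(N)=\mathbb Z$, the class $a_++a_-\in H_1(F)$ is primitive. So in some basis
$$a_+=(u,n),\qquad a_-=(1-u,-n).$$
A change of basis alters $u$ by any multiple of $n$. The second coordinate identifies $H_1(L)$ with $\mathbb Z/n$.

The core $\kappa$ of the filling $N(\sigma)$ generates $H_1(L)$. It is isotopic to a curve on $\partial H\setminus d$ meeting each of $a_\pm$ once. Let $(k_+,k_-)$ be the class of this curve. As the curve misses $d$, we may orient it so that $k_+\cdot a_+=k_-\cdot a_-=1$. The images $c_\pm\in H_1(L)$ of $k_\pm$ are then the classes of the two Heegaard cores, and
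$$\kappa=c_++c_-,\qquad u\,c_+=(1-u)\,c_-.\tag{3}$$
Recall that the Heegaard torus of $L$ is unique up to isotopy [Bo].

Suppose $N$ is not a solid torus. Then $G$ is a knotted solid torus, and by (F1), $L$ is $\pm n/r(K)$-surgery on its core. By [CGLS] and [Mo], this core is a torus knot $T_{\alpha,\pm\beta}$ with $2\le\alpha<\beta$, and
$$n=r(K)\alpha\beta\pm1\ge3\alpha\beta-1.$$
The Seifert fibration of $N$ extends over $L$, with $\kappa$ a regular fiber and the Heegaard cores as exceptional fibers. Thus $\kappa=\alpha'c_+=\beta'c_-$, where $\{|\alpha'|,|\beta'|\}=\{\alpha,\beta\}$. Multiplying the first equation of (3) by $\alpha'\beta'$ shows that $n$ divides $\alpha'\beta'-\alpha'-\beta'$. This integer is nonzero and has absolute value less than $2\alpha\beta$, a contradiction.

So $N$ is a solid torus, and $\kappa$ and $C$ are the Heegaard cores of $L$. After exchanging $R_+$ and $R_-$ if necessary, $\kappa=\pm c_+$ and $C=\pm c_-$. If $\kappa=c_+$, then $c_-=0$ and so $n=1$. In every case, therefore, (3) gives
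$$c_-=-2c_+.$$
Since $\kappa$ is dual to the slope $p/n$, we also have $p\kappa=\pm C$. Hence $p\equiv\pm2\pmod n$, which proves part 1.

The second equation of (3) now gives $u\equiv2\pmod n$, so we may take $a_+=(2,n)$ and $a_-=(-1,-n)$. An oriented essential arc in $F$ is determined up to isotopy by its homology class. Thus $n$ determines $(H,K,a_\pm,d)$ up to homeomorphism and up to applying to $d$ a power of the Dehn twist of $\partial H$ about $K$.

Applying the $j$-th power changes $N$ by $\pm1/j$-surgery on $K$. Suppose $j\neq 0$ and the result is again a solid torus. By [Ga2], $K$ is then a closed braid in $N$ or lies in a ball. It is not a closed braid, because it bounds $F\subset N$. If it lies in a ball, it is trivial by [GL]. So $j=0$, which proves part 2. ∎

**Lemma 3.2.** *The knot $J$ is well defined up to mirroring. It has genus one, $r(J)=3$ and $D=3$, and it has an essential product disk with $n=5$ and $C$ unknotted.*

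*Proof.* Let $F$ be a page of $Z$ not containing $c$, and let $b$ be the essential arc in the page of $c$ that is disjoint from $c$. The disk $b\times I$ is a product disk in the complement of $F$, and the associated manifold $N$ is the exterior of $c$. Its 2-handle is attached along
$$(yx^2)^{-1}h(yx^2)=x^{-1}y^{-3}.$$
This word is primitive, so $N$ is a solid torus with $H_1(N)$ generated by $y$.

The page-framed longitude of $c$ represents $-5y$. Since $H_1(Z)=\mathbb Z/2$, the meridian represents $\pm2y$. Let $Z_p$ denote surgery on $c$ with page coefficient $-p$. For one orientation of $Z$, which we now fix, this surgery kills $(2p-5)y$. Thus $Z_3=S^3$, while $Z_{-3}\neq S^3$.

In $Z_p$, for $p\ge0$, the piece $G$ is a solid torus whose sutures wind $p$ times. So the binding has knot Floer homology $\mathbb Z^p$ in Alexander grading $1$. Taking $p=3$ shows that $J$ has genus one, $r(J)=|D|=3$ and $\sigma=\pm3/5$.

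Finally, $V(a_+,a_+)=\pm15$. Computing in a basis that contains $a_+$ gives $D\equiv-v(v-1)\pmod5$ for some integer $v$. This excludes $D=-3$. ∎

**Proposition 3.3.** *If $r(K)=3$ and $M$ contains an essential product disk, then up to mirroring $K$ is $7_2$, $8_1$, $J$, $\mathrm{Wh}^\pm(T_{2,3},1)$ or $\mathrm{Wh}^\pm(T_{2,3},3)$.*

*Proof.* The standard Seifert surface of $\mathrm{Wh}^\pm(C,p)$ is a Hopf band plumbed to a $p$-framed annulus along $C$. The Hopf band gives a product disk for which $N$ is a neighborhood of $C$ and $\sigma=p/1$. So Proposition 3.1(2) shows that $K=\mathrm{Wh}^\pm(C,p)$ whenever $n=1$.

In general $|p|=|H_1(G,R_+(G))|=|D|$. After mirroring, $p\in\{1,3\}$. If $p=3$, then $n\in\{1,5\}$ by Proposition 3.1(1).

Suppose $C$ is unknotted. Then $p=3$ by (F1). If $n=1$, we obtain the twist knots $7_2$ and $8_1$. If $n=5$, at most one longitude of $N$ has distance three from $\sigma$, because $3\not\equiv-3\pmod5$. This longitude determines the embedding $N\subset S^3$, so $K$ is $J$ or its mirror.

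Suppose $C$ has genus $g\ge1$. The dual knot in $Y=S^3_{p/n}(C)$ has three-dimensional $\widehat{HFK}$, so $\dim\widehat{HF}(Y)\le3$. We claim that $Y$ is an L-space. This is clear if $p=3$.

If $p=1$, the dual knot is fibered by (F4), and we use an argument from [HW]. If $\dim\widehat{HF}(Y)=3$, then the spectral sequences from $\widehat{HFK}$ to $\widehat{HF}(\pm Y)$ degenerate. So the open book and its mirror both have nonzero contact invariant, and both support tight contact structures [OS5]. The monodromy and its inverse are then right-veering [HKM], so the monodromy is trivial. This contradicts $H_1(Y)=0$, and the claim follows.

By (F5), $p/n\ge2g-1$, so $n=1$. The case $p=3$, $g=2$ is impossible: by (F1) and Lemma 2.1, $\chi(SFH(G))$ would have five terms. Hence $g=1$. Since $C$ has a positive L-space surgery, $C=T_{2,3}$ by [Gh]. ∎

## 4. Cutting along an annulus

From now on $r(K)=3$.

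**Lemma 4.1.** *A product annulus $B\subset M$ whose boundary curves are both parallel to $K$ is parallel to a neighborhood of the suture.*

*Proof.* The union of $B$ and the annulus of $\partial M$ containing $K$ is a torus, since $S^3$ contains no Klein bottle. It bounds a solid torus $X$, and it induces the Seifert framing on $K$. So $K$ is a meridian or a longitude of $X$. As $K$ is knotted, it is a longitude. Hence $F\not\subset X$, so $X$ lies on the side away from $H$ and provides the parallelism. ∎

**Lemma 4.2.** *$M$ contains a product annulus $A$ whose boundary curves $a_\pm\subset R_\pm$ are nonseparating.*

*Proof.* Choose a base point on $K$, and bases $x_\pm,y_\pm$ of $\pi_1R_\pm$ with $[x_\pm,y_\pm]=K$. The abelianized Fox derivative of $[x,y]$ is $(1-y)\partial x+(x-1)\partial y$. So (1) gives
$$\omega(g,K)=(g-1)\,\omega(x_\pm,y_\pm)\quad\text{for all }g\in\pi_1M.$$
Thus $\tau_+=\tau_-$, and by (2) the support of $\chi(SFH(M))$ is centrally symmetric. Three non-collinear points are not centrally symmetric, so (F3) provides an essential product annulus.

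Since $D\ne0$, the maps $H_1(R_\pm)\to H_1(M)$ are injective. So the two boundary curves of the annulus are either both nonseparating or both parallel to $K$. Lemma 4.1 excludes the second case. ∎

Let $M'$ be $M$ decomposed along $A$. It has genus two boundary and three sutures $s_1,s_2,s_3=K$, which divide the boundary into pairs of pants $P_\pm$. By (F2), $\dim SFH(M')=3$.

Put $\Gamma=H_1(M')\cong\mathbb Z^2$, so that $s_1s_2s_3=1$ in $\Gamma$. By excision $H_1(M',P_+)\cong H_1(M,R_+)$. Hence the sutures generate a subgroup of index $|D|$ in $\Gamma$. In particular they are pairwise linearly independent.

**Lemma 4.3.** *If $M'$ contains an essential product annulus, then $M$ contains an essential product disk.*

*Proof.* Each boundary curve of the annulus is parallel to a suture. By linear independence, it is the same suture for both curves. It is not $K$, because the solid torus of Lemma 4.1 would lie in $M'$.

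The annulus therefore separates $M'$ into a piece with torus boundary and a piece $M''$ containing $K$. The first piece is not a product, since the annulus is essential. The dimensions of $SFH$ of the two pieces multiply to $3$, so $M''$ is a product $P\times I$ over a pair of pants. The essential arc in $P$ with both ends on $K$, times $I$, is the required disk. ∎

## 5. The triangle case

This section proves the following.

**Proposition 5.1.** *If $r(K)=3$ and $M$ has no essential product disk, then $K$ is $W_+$, $W_-$, or a mirror of one of them.*

By Lemma 4.3, (F3) and (2), the torsion $\tau_+$ of $M'$ has three non-collinear terms with coefficients $\pm1$.

### 5.1. Associated manifolds

Let $Y$ be obtained from $M'$ by attaching 2-handles along $s_1$ and $s_2$ and capping off with a ball. Then $|H_1(Y)|=|D|$.

Let $M_i$ be $M'$ with one 2-handle attached along $s_i$. It is the exterior of a knot $K_i\subset Y$, and the other two sutures are meridians. Capping off a Heegaard diagram of $M'$ gives a diagram of $Y$ with three base points. Allowing disks to cross the $i$-th base point gives a spectral sequence
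$$SFH(M')\Longrightarrow\widehat{HFK}(Y,K_i)\tag{4}$$
that respects the relative grading by $\Gamma/s_i$. In particular $\dim\widehat{HF}(Y)\le3$.

The manifold $M_3$ is $S^3_0(K)$ cut along the capped-off surface $\hat F$ and then along $A$. It is irreducible. Indeed, $S^3_0(K)$ is irreducible [Ga1], and the connected set $\hat F\cup A$ cannot lie in a ball.

Let $a\subset S^3$ be the core of $A$, and let $f$ be the framing induced by $A$. The exterior of $a$ is $H\cup_QM'$, where $Q=H\cap M'$ is a four-holed sphere containing $K$, with boundary slope $f$. Therefore
$$S^3_f(a)=L\,\#\,Y.\tag{5}$$
This manifold has cyclic first homology, so $|f|=n|D|$ and $\gcd(n,D)=1$. Put
$$w=t^n,\qquad T=t^{|f|}=w^{|D|}.$$
Let $\phi:\pi_1(S^3\setminus a)\to\langle t\rangle$ be the abelianization, with sign chosen so that $\phi(s_1)=T$. Then $\phi(s_3)=1$, because $F$ misses $a$. Also, the image of $H_1(H)$ in $H_1(L\#Y)$ is killed by $n$, so
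$$\phi(\pi_1H)\subset\langle t^{D}\rangle.\tag{6}$$

### 5.2. The shape of the triangle

Fix a suture $s_i$, a base point on it, and a second suture $s_j$. Choose loops $u_\pm\in\pi_1P_\pm$ freely homotopic to $s_j$, such that $\{u_\pm,s_i\}$ is a basis of $\pi_1P_\pm$. With $\tau_\pm=\omega(u_\pm,s_i)$, identity (1) reads
$$(s_i-1)\,\omega(u_+,u_-)=(s_j-1)(\tau_+-\tau_-).\tag{7}$$
Since $s_j$ has infinite order in $\Gamma/s_i$, it follows that $\tau_+\equiv\tau_-$ modulo $s_i-1$. By (2), *the projection of $\tau_+$ along each suture is symmetric up to a unit.*

Put $\varepsilon=1$ if $|D|=3$, and $\varepsilon=-1$ if $|D|=1$.

**Lemma 5.2.** *$Y$ is an L-space. Moreover, there are $\xi,\eta\in\Gamma$ and an integer $m\ne0$, coprime to $D$, with*
$$\tau_+\doteq\varepsilon+\xi+\eta,\qquad \xi\eta=s_3^{-m},\qquad\phi(\xi)=w^m.$$

*Proof.* *Case $|D|=3$.* Here $Y$ is an L-space because $\dim\widehat{HF}(Y)\le3$.

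The three coefficients of $\tau_+$ are equal. A projection is therefore symmetric only if it is along a median of the triangle. So the three sutures are parallel to the three medians.

Use additive notation in $\Gamma\otimes\mathbb Q$. Label the vertices $v_1,v_2,v_3$ so that $v_i-v_0=\lambda_is_i$, where $v_0$ is the centroid. Summing over $i$ shows that the $\lambda_i$ are equal, say to $m/3$. Put
$$\xi=v_1-v_3=\tfrac m3(2s_1+s_2),\qquad \eta=v_2-v_3=\tfrac m3(s_1+2s_2).$$
Since $3\Gamma\subset\langle s_1,s_2\rangle$, the number $m$ is an integer.

Apply (1) with $h,k$ a basis of $\pi_1P_+$. It shows that the image of $\tau_+$ in $\mathbb Z[H_1(Y)]$ is invariant under multiplication by $H_1(Y)=\mathbb Z/3$. So the three vertices have distinct images in $H_1(Y)$, and $3\nmid m$. The stated formulas follow.

*Case $|D|=1$.* Now $\tau_+\doteq-1+\xi+\eta$ for some independent $\xi,\eta$. The only directions with symmetric projection are those of $\xi$, $\eta$ and $\xi\eta$. The three sutures must use all three directions.

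Let $s_i$ be parallel to $\xi$ or $\eta$. By (4), $\widehat{HFK}(Y,K_i)$ has dimension $1$ in one Alexander grading, dimension $0$ or $2$ in a second, and vanishes elsewhere. By symmetry the second dimension is $0$. Thus $\dim SFH(M_i)=1$, and $Y$ is an L-space.

If $i=3$, then the irreducible manifold $M_3$ is a product. So $S^3_0(K)$ fibers, and $K$ is fibered by [Ga1]. This contradicts $r(K)=3$.

Hence $s_3$ is parallel to $\xi\eta$. Since $s_1,s_2$ form a basis of $\Gamma$, we get $\xi=s_1^m$ and $\eta=s_2^m$, after exchanging $\xi$ and $\eta$ if necessary. ∎

By (5), $S^3_f(a)$ is an L-space. So Lemma 2.1 applies to
$$\Theta=\Delta_a(t)\,\frac{T-1}{t-1}.$$

### 5.3. The Alexander polynomial of the core

**Lemma 5.3.** *Put $S=w^m+\varepsilon+w^{-m}$. For some $B\in\mathbb Z[t^{\pm D}]$,*
$$\Theta\doteq SB-\varepsilon m(T-1)^2.$$

*Proof.* Use (7) with $i=3$ and $j=1$, and write $k=s_3$. Then $\pi_1Q$ is free on $u_+,u_-,k$. Choose a basis $x,y$ of $\pi_1H$ with $k=[x,y]$. For $g,h\in\pi_1H$, let $\omega_H(g,h)$ be the $2\times2$ determinant of Fox derivatives with respect to $x,y$, evaluated under $\phi$. The fundamental formula gives $\omega_H(u_+,k)=T-1$.

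Van Kampen's theorem for $H\cup_QM'$ gives a deficiency one presentation of the group of $a$. It consists of the presentation of $\pi_1M'$, the generators $x,y$, and three relations identifying the two images of $u_+$, $u_-$ and $k$.

Appending the Fox derivative of any element $g$ to the Alexander matrix gives a square matrix with determinant $\doteq\Delta_a(t)(\phi(g)-1)/(t-1)$. Take $g=u_+\in\pi_1M'$. Apart from the relators of $\pi_1M'$, the rows are
$$(\partial u_+,-\partial_Hu_+),\quad(\partial u_-,-\partial_Hu_-),\quad(\partial k,-\partial_Hk),\quad(\partial u_+,0),$$
where $\partial_H$ denotes the derivatives with respect to $x,y$. Subtract the last row from the first, and expand along the two columns of $x$ and $y$. This gives
$$\Theta\doteq(T-1)\,\phi(\omega(u_+,u_-))-\phi(\tau_+)\,\omega_H(u_+,u_-).\tag{8}$$

By Lemma 5.2 and (2), there are units $\gamma,\gamma'$ with
$$\tau_+=\gamma(\varepsilon+\xi+\eta),\qquad\tau_-=\gamma'\big(\varepsilon+k^m(\xi+\eta)\big).$$
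These agree modulo $k-1$. The three terms of each have distinct $\phi$-degrees, and comparing the middle terms gives $\gamma'=\gamma k^e$ for some integer $e$. Therefore
$$\phi\Big(\frac{\tau_+-\tau_-}{k-1}\Big)=-\phi(\gamma)\big(\varepsilon e+(e+m)(w^m+w^{-m})\big)=\phi(\gamma)\big(\varepsilon m-(e+m)S\big).$$
By (7), $\phi(\omega(u_+,u_-))$ is $T-1$ times this expression. Substituting into (8) proves the formula, with
$$B=(e+m)(T-1)^2+\omega_H(u_+,u_-).$$
This lies in $\mathbb Z[t^{\pm D}]$ by (6). ∎

**Lemma 5.4.** *$|D|=1$.*

*Proof.* Suppose $|D|=3$. Let $B_0$ be the sum of the terms of $B$ whose exponents are divisible by $n$. Since $\gcd(n,3)=1$, it is a Laurent polynomial in $T=t^{3n}$. Since $3\nmid m$, three different blocks of $\Theta$ are, up to a unit,
$$w^mB_0,\qquad w^{-m}B_0,\qquad B_0-m(T-1)^2.$$

At most one block is not a unit, so $B_0$ is a unit. The absolute values of the coefficients of $m(T-1)^2$ sum to $4|m|$. Those of a block sum to $1$, or to $3$ for the exceptional block. So $|m|=1$ and the third block is exceptional. By Lemma 2.1,
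$$|f|=2g(a)-1.\tag{9}$$

As $|m|=1$, the subgroup $\langle s_1,s_2\rangle$ has index three in $\langle\xi,\eta\rangle$. So $\xi$ and $\eta$ generate $\Gamma$, and $H_1(M_3)\cong\mathbb Z$ is generated by $\xi$. By (4), the extreme gradings of $\widehat{HFK}(Y,K_3)$ differ by $2$. By (F4), $M_3$ contains an essential disk. Being irreducible, it is a solid torus, and $Y$ is a lens space.

Thus $S^3_f(a)$ is a lens space or a connected sum of two lens spaces. With either orientation it bounds a simply connected negative definite 4-manifold. Greene [Gr, Thm. 1.1] proved that if a positive integral $p$-surgery on a nontrivial knot of genus $g$ is an L-space bounding a negative definite manifold with torsion-free $H_1$, then $2g-1\le p-\sqrt p-1$. This contradicts (9). ∎

**Lemma 5.5.** *We have $n=|f|=1$ and $Y=S^3$. The knot $a$ is trivial, and $K_3$ is a trefoil.*

*Proof.* Now $w=T$ and $S=T^m-1+T^{-m}$. Write $B=\sum_{i=0}^{n-1}t^iB_i(T)$. Up to units, the blocks of $\Theta$ are
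$$\Theta_0=SB_0+m(T-1)^2\qquad\text{and}\qquad SB_i\quad(0<i<n).$$

The solutions of $\zeta^m=e^{\pi i/3}$ are roots of $S$. If $|m|\ge2$, one of them has $\operatorname{Re}\zeta\le-\frac12$, and then
$$|\Theta_0(\zeta)|=|m|\,|\zeta-1|^2\ge6.$$
But a block has modulus at most $3$ on the unit circle. So $|m|=1$ and $S\doteq1-T+T^2$.

The block $\Theta_0$ is not divisible by $S$, so it is a unit. None of the other $n-1$ blocks is a unit. If $n>1$, Lemma 2.1 therefore forces $n=2$ and $2=|f|=2g(a)-1$, which is absurd.

So $n=1$ and $\Delta_a\doteq1$. By (F5), $a$ is trivial, and by (5), $Y=S^3$. By (4), $\widehat{HFK}(K_3)$ has dimension three and Euler characteristic $t-1+t^{-1}$. Hence $K_3$ is a trefoil [Gh]. ∎

### 5.4. Proof of Proposition 5.1

The dual knot $U\subset S^3_f(a)=S^3$ is trivial. The surface $Q$ caps off to a sphere that splits $U$ into two-string tangles $\mathcal T$ and $\mathcal T'$, with exteriors $H$ and $M'$.

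For a slope $s$ on $Q$, let $\mathcal T(s)$ and $\mathcal T'(s)$ be the closures by the rational tangle in which $s$ bounds a disk missing the strands. If a tangle is rational with disk slope $s_0$, its closure by $s$ has determinant equal to the distance $\Delta(s_0,s)$.

Since $n=1$, there are disjoint arcs in $F$ dual to $a_+$ and $a_-$. Their products with $[-1,1]$ form a complete disk system of $H$ dual to $a_\pm$. So $\mathcal T$ is rational; call its disk slope $d_0$. The exterior of $\mathcal T(K)$ is $H$ with a 2-handle along $K$, which is a thickened torus. Thus $\mathcal T(K)$ is a Hopf link, and
$$\Delta(d_0,K)=2.$$

On the other side, $\mathcal T'(d_0)=U$, and $\mathcal T'(K)=K_3$ is a trefoil. So the double branched cover of $\mathcal T'$ is the exterior of a knot in $S^3$ with a half-integral surgery yielding a lens space of order three. By [CGLS] and [Mo], that knot is trivial. A tangle whose double branched cover is a solid torus is rational [Li]. The disk slope $d_1$ of $\mathcal T'$ then satisfies
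$$\Delta(d_1,d_0)=1,\qquad\Delta(d_1,K)=3.$$

In coordinates with $d_0=1/0$ and $d_1=0/1$, the curve $K$ has slope $\pm3/2$. A reflection exchanges the two signs. So, up to mirroring, $U\cup K$ is the link $U\cup R$ of §1. The original 3-sphere is recovered by $\pm1$-surgery on $U$. ∎

## 6. Proofs of the main results

We first distinguish $J$ from $7_2$.

**Lemma 6.1.** *$\widehat{HFK}(J,1)$ is not supported in a single Maslov grading.*

*Proof.* The integral group is free, so we may use $\mathbb F_2$ coefficients. Keep the notation of Lemma 3.2. Let $\mathcal H(\cdot)$ denote the knot Floer homology of the binding in Alexander grading $1$. Then $\mathcal H(Z)$ is spanned by one element $z$, and $\dim\mathcal H(Z_p)=p$.

Let $X_p:Z\to Z_p$ be the 2-handle cobordism along $c$. Let $X'_p:Z_p\to Z_{p-1}$ be the 2-handle cobordism along a $(-1)$-framed meridian of $c$. These handles are attached away from the binding. They induce maps $\Phi$ on $\mathcal H$ that split over $\mathrm{Spin}^c$ structures and satisfy the usual composition, blow-up and degree formulas [OS2, §8; OS6; Ze]. By dimension count, the surgery triangle [OS2, Thm. 8.2] is a short exact sequence
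$$0\to\mathcal H(Z)\xrightarrow{\Phi_{X_p}}\mathcal H(Z_p)\xrightarrow{\Phi_{X'_p}}\mathcal H(Z_{p-1})\to0.$$

Let $I_p$ be the span of the elements $\Phi_{X_p,\mathfrak s}(z)$. We show by induction that $I_p=\mathcal H(Z_p)$. The case $p=1$ is clear.

For the inductive step, $X_p\cup X'_p=X_{p-1}\#\overline{\mathbb{CP}}{}^2$. Let $\delta$ be the cohomology class dual to the cocore of the second handle. The extensions of a given $\mathfrak s\in\mathrm{Spin}^c(X_p)$ differ by multiples of $\delta$. The class $\delta$ evaluates to $\pm1$ on the exceptional sphere and to $\pm2$ on a generator of $H_2(X_{p-1})$.

Exactly two extensions have $c_1$ equal to $\pm1$ on the exceptional sphere, and only these contribute in the blow-up formula. Hence
$$\Phi_{X'_p}\Phi_{X_p,\mathfrak s}(z)=\Phi_{X_{p-1},\mathfrak u}(z)+\Phi_{X_{p-1},\mathfrak u+\delta}(z),$$
and every $\mathfrak u$ occurs for some $\mathfrak s$.

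Only finitely many of the maps $\Phi_{X_{p-1},\mathfrak u}$ are nonzero, so telescoping gives $\Phi_{X'_p}(I_p)\supset I_{p-1}$. Also, $I_p$ contains $\Phi_{X_p}(z)$, which spans $\ker\Phi_{X'_p}$. This completes the induction.

Turned upside down, $X_3$ is a 2-handle attached to $S^3$ with framing $\pm2$. So at most two $\mathrm{Spin}^c$ structures on it share a value of $c_1^2$. By the degree formula, each Maslov grading contains at most two of the spanning elements $\Phi_{X_3,\mathfrak s}(z)$. But $\mathcal H(Z_3)$ has dimension three. ∎

**Proof of Theorem A.** By Propositions 3.3 and 5.1, a knot with $r=3$ is, up to mirroring, one of the seven knots of Proposition 3.3 or one of $W_\pm$.

The rows of the table for the twist knots and Whitehead doubles follow from Hedden's formula [He, Thm. 1.2]. That formula is stated over $\mathbb F_2$. The rational groups are the same, because their dimension is odd, at most three, and not one, as these knots are not fibered. The row for $P(-3,5,5)$ is [OS3, Thm. 1.3]. The row for $J$ is given by Lemmas 3.2 and 6.1.

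These rows show that $P(-3,5,5)$ has $r=3$ and is not among the knots of Proposition 3.3 or their mirrors. So §5 applies to it, and up to mirroring it is one of $W_\pm$.

In the notation of §5 for this knot, the other knot $W$ is obtained by $f/2$-surgery on the unknot $a$, where $f=\pm1$. The slope $f$ is again a longitude of the new solid torus. So the new complement of $F$ again decomposes along a product annulus to $M'$. Hence $W$ has genus one and $r(W)=3$.

Let $\ell=Va_+$ be the vector of linking numbers with $a$. The Seifert matrix of $W$ is $V-2f\ell\ell^{\mathsf T}$. Since $\ell^{\mathsf T}V^{-1}\ell=f$, its determinant is $(1-2f^2)\det V=1$. So $D(W)=1$.

The table now distinguishes all nine knots up to mirroring, except possibly $W$ and $\mathrm{Wh}^-(T_{2,3},1)$. Each has a unique genus one Seifert surface, because $r<4$ [J3, Thm. 2.3]. For the Whitehead double, $\pi_1M$ has the trefoil group as a free factor. For $W$, the manifold $M'$ is a rational tangle exterior, so $\pi_1M'$ is free on the meridians $s_1,s_2$. Then $\pi_1M$ is the HNN extension conjugating $s_1$ to $s_2^{-1}$, which is free. So the two knots differ. ∎

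**Proof of Corollary B.** Knot Floer homology determines the genus [OS1], the number $D$, and the graded group $\widehat{HFK}(K,1)$. Now compare the rows of the table and their mirrors. ∎

**Proof of Corollary C.** We follow [BS, §§8–9]. Let $K_0$ be $7_2$ or $8_1$.

Suppose $K$ has the reduced Khovanov homology of $K_0$, and $\Delta_K$ has degree one. This homology is thin, so $\widehat{HFK}(K)$ is thin by Dowlin's spectral sequence [BS, Lemma 8.1]. Hence $K$ has genus one, and $\widehat{HFK}(K,1)$ has dimension $|D|$ and lies in one Maslov grading. Since $|4D-1|=\det K_0$ is $11$ or $13$, we get $D=3$ or $D=-3$ respectively. By Theorem A, $K$ is $K_0$ or its mirror, and the Jones polynomial excludes the mirror.

Suppose instead that $K$ has the reduced HOMFLY homology of $K_0$. Then $\Delta_K=\Delta_{K_0}$. As $K_0$ is a two-bridge knot, this homology has dimension $\det K_0$ [R1, R2]. Reduced Khovanov homology has dimension at least the determinant, so Rasmussen's spectral sequence to it [R2] degenerates for both knots. Thus their reduced Khovanov homologies agree, and the previous paragraph applies. ∎
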